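\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm,hyperref}
\usepackage[tmargin=0.8in,bmargin=0.9in,lmargin=2.3cm,rmargin=2.3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\spn}{span}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\hp}{\hat{\psi}}
\newcommand{\vv}{\bm{v}}
\newcommand{\uu}{\bm{u}}
\newcommand{\ww}{\bm{w}}
\newcommand{\qq}{\bm{q}}
\newcommand{\ff}{\bm{f}}

\numberwithin{equation}{section}

\title{A Short Proof of the Existence of Global Weak Solutions to\\ Kinetic Models of Nonhomogeneous Dilute Polymeric Fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

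\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of He and S\"uli on the existence of large-data global weak solutions to FENE-type bead-spring chain models of incompressible dilute polymeric fluids with variable density. The viscosity depends on the solvent density and on the polymer number density, and the drag coefficient depends on the solvent density. The solution is the limit of a single sequence of approximations, generated by a time-stepping scheme in which each step consists of a volume-preserving change of variables and two coercive linear problems. The equations are not truncated, the Maxwellian is not regularized, and no fixed-point theorem, time-translation estimate or compensated compactness argument is needed.
\end{abstract}

\section{Introduction}

The purpose of this paper is to give a simple and self-contained proof of the existence theorem of He and S\"uli \cite[Theorem 3.1]{HS} for the nonhomogeneous Navier--Stokes--Fokker--Planck system. Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded Lipschitz domain, let $T>0$, and put $Q\coloneqq\Omega\times(0,T)$. A polymer molecule is modelled by a chain of $K$ finitely extensible nonlinear elastic (FENE) springs. Its conformation $\qq=(\qq^1,\dots,\qq^K)\in\R^{d\times K}$ ranges over $D\coloneqq D^1\times\dots\times D^K$, where each $D^j\subset\R^d$ is a bounded open ball centred at the origin, and we put $\cO\coloneqq\Omega\times D$. The solvent density $\rho$, the velocity $\vv$, the pressure $p$ and the probability density function $\psi$ are governed by
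\begin{alignat}{2}
\partial_t\rho+\nabla_x\cdot(\rho\vv)=0,\qquad \nabla_x\cdot\vv&=0&\quad&\text{in }Q,\label{mass}\\
\partial_t(\rho\vv)+\nabla_x\cdot\big(\rho\vv\otimes\vv-\mu(\rho,\varrho)D(\vv)-\tau\big)+\nabla_xp&=\rho\ff&&\text{in }Q,\label{mom}\\
\partial_t\psi+\nabla_x\cdot\big(\psi\vv-M\nabla_x\hp\big)+\divergence_{\qq}\big(\psi(\nabla_x\vv)\qq-M\mathbb{A}(\nabla_{\qq}\hp)\big)&=0&&\text{in }\cO\times(0,T).\label{FP}
\end{alignat}
Here $D(\vv)$ is the symmetric part of $\nabla_x\vv$, $\ff$ is the body force, $\mu$ is the viscosity, $M=M(\qq)$ is the Maxwellian of the spring potentials, and $\mathbb{A}$ is the linear map on $\R^{d\times K}$ induced by the Rouse matrix. The function $\hp$, the polymer number density $\varrho$ and the extra-stress tensor $\tau$ are given by
\begin{equation}\label{defs}
\psi=M\zeta(\rho)\hp,\qquad \varrho=\int_D\psi\dd\qq,\qquad \tau=k\sum_{j=1}^K\int_DM\zeta(\rho)\,\nabla_{\qq^j}\hp\otimes\qq^j\dd\qq,
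\end{equation}
where $\zeta$ is the drag coefficient and $k>0$ is a constant. The last formula is the Kramers expression after an integration by parts, and is the form in which $\tau$ appears in the theorem of \cite{HS}. The velocity vanishes on $\partial\Omega$, the flux in \eqref{FP} has zero normal component on $\partial\cO$, and $(\rho,\rho\vv,\psi)=(\rho_0,\rho_0\vv_0,\psi_0)$ at $t=0$.

We briefly review the earlier work, beginning with fluids of constant density. For FENE dumbbells without centre-of-mass diffusion, global weak solutions were obtained by Lions and Masmoudi \cite{LM} in the corotational case and by Masmoudi \cite{Mas} in general. For chains with centre-of-mass diffusion they were constructed by Barrett and S\"uli \cite{BS11}, who cut off the drag term, discretized in time, solved a nonlinear problem at each step, and tied the time step to the cut-off level. Bul\'{\i}\v{c}ek, M\'alek and S\"uli \cite{BMS} combined a truncation with Galerkin approximations and the Div-Curl Lemma. A cut-off and a nonlinear implicit step are also used in the recent preprint of Peng \cite{Peng} on dumbbells with internal states.

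Variable density, with $\mu=\mu(\rho)$, was treated by Barrett and S\"uli \cite{BS12} along the lines of \cite{BS11}. He and S\"uli \cite{HS} allowed $\mu=\mu(\rho,\varrho)$ and shortened the argument by following \cite{BMS}; theirs is the simplest earlier proof known to us. They truncate the drag term and the stress, regularize $M$ and $\rho_0$, introduce two Galerkin spaces, and apply Schauder's theorem. They then take three successive limits, with the help of Nikolski\u{\i} estimates and the Div-Curl Lemma. The upper bound on $\varrho$ requires a separate regularity analysis of the approximate density and a mollification in time.

The present proof takes one limit and solves only linear problems. It rests on three observations.
\begin{enumerate}
\item If convection is carried out by composition with the flow of the previous velocity, and the same velocity is used in the drag term, then the Fokker--Planck step is a coercive linear elliptic problem, with no cut-off. Nonnegativity, the bound on $\varrho$ and the entropy inequality each follow from one choice of test function.
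\item Lagging the velocity spoils the cancellation between drag and stress. However, $\|\tau\|_{L^2}^2$ is bounded by the entropy dissipation. If the velocity is finite-dimensional and the time step is small, the defect is therefore absorbed by the dissipation of the scheme.
\item The approximations converge weakly at \emph{every} time. Rellich's theorem can thus be applied at a fixed time, and one short argument gives the strong convergence of both $\vv$ and $\hp$.
\end{enumerate}

Several ingredients are borrowed. Time stepping along characteristics goes back to Douglas and Russell \cite{DR} and Pironneau \cite{Pir}, and was used by Boyaval, Leli\`evre and Mangoubi \cite{BLM} in free-energy-dissipative schemes for the Oldroyd-B model. Controlling an explicit term by an inverse inequality is a classical device; see \cite[Chapter III]{Tem}. The shifted logarithm as a test function, the maximum principle for $\int_DM\hp\dd\qq$, and the resulting bound on the stress come from \cite{BS11,BS12,BMS,HS}. The strong convergence of the density is obtained by the argument of DiPerna and Lions \cite{DL,Lions}. The third observation is an elementary instance of the tightness principle of Rossi and Savar\'e \cite{RS}. Our contribution is the decoupled linear scheme for \eqref{mass}--\eqref{defs} with its energy estimate, and the short proof that results. The borrowed steps are proved in full below, so that only textbook results are quoted.

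Section 2 contains the formal energy identity, the notation and the assumptions. The theorem is stated in Section 3 and proved in Section 4. We define the scheme in Subsection 4.1, solve one step in Subsection 4.2, derive uniform bounds in Subsection 4.3, prove compactness in Subsection 4.4, and pass to the limit in Subsection 4.5.

\section{Energy identity, notation, and assumptions on the data}

\subsection{The formal energy identity}

We write $(\cdot,\cdot)$ and $(\cdot,\cdot)_\cO$ for the integrals of a product over $\Omega$ and over $\cO$. Let $\cF(s)\coloneqq s\log s+1$, with $\cF(0)\coloneqq1$; this function is convex and positive on $[0,\infty)$. Define
\[
a(g,\varphi)\coloneqq(M\nabla_xg,\nabla_x\varphi)_\cO+(M\mathbb{A}(\nabla_{\qq}g),\nabla_{\qq}\varphi)_\cO .
\]
The energy and the dissipation of a triple $(\rho,\vv,\hp)$ are
\begin{align*}
\cE&\coloneqq\frac12\int_\Omega\rho|\vv|^2\dd x+k\int_\cO M\zeta(\rho)\cF(\hp)\dd x\dd\qq,\\
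\cD&\coloneqq\int_\Omega\mu(\rho,\varrho)|D(\vv)|^2\dd x+4k\,a\Big(\sqrt{\hp},\sqrt{\hp}\Big).
\end{align*}
When a triple carries an index, the associated quantities $\psi,\varrho,\tau,\cE,\cD$ carry the same index. In particular, $\cE_0$ is the energy of the initial data. By the definition of $\tau$,
\begin{equation}\label{cancel}
(\tau,\nabla_x\ww)=k\big(M\zeta(\rho)(\nabla_x\ww)\qq,\nabla_{\qq}\hp\big)_\cO .
\end{equation}
For a smooth solution with $\hp>0$, test \eqref{mom} with $\vv$ and \eqref{FP} with $k\cF'(\hp)$, and note that $\rho$ and $\zeta(\rho)$ are transported by $\vv$. The stress and drag terms cancel by \eqref{cancel}, which leaves
\[
\frac{\mathrm{d}\cE}{\mathrm{d}t}+\cD=(\rho\ff,\vv).
\]
The scheme of Section 4 is designed to satisfy the corresponding inequality up to a small error.

\subsection{Preliminaries and assumptions on the data}

The norm of $L^p(\Omega)$ is denoted by $\|\cdot\|_p$. The spaces $L^p_M$ and $W^{1,p}_M$ consist of the functions in $L^p_{loc}$ and $W^{1,p}_{loc}$ whose Lebesgue and Sobolev norms with weight $M$ are finite. Let $\mathcal{V}$ be the space of divergence-free fields in $C_0^\infty(\Omega;\R^d)$, and let $W^{1,s}_{0,\divergence}$ and $L^2_{0,\divergence}$ be its closures in $W^{1,s}$ and $L^2$. The latter consists of all divergence-free $L^2$ fields with zero normal trace \cite[Chapter I, Theorem 1.4]{Tem}, so it agrees with the space of the same name in \cite{HS}. We abbreviate
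\[
H\coloneqq L^2_{0,\divergence},\qquad V\coloneqq W^{1,2}_{0,\divergence},\qquad X\coloneqq W^{1,2}_M(\cO).
\]

We assume that the coefficients satisfy
\begin{equation}\label{A1}
\begin{gathered}
M\in C(D)\cap L^\infty(D),\qquad M>0\ \text{ in }D,\\
\mathbb{A}\text{ is linear},\qquad C_1|B|^2\le\mathbb{A}(B):B\le C_2|B|^2\quad\text{for all }B\in\R^{d\times K},\\
\mu\in C\big([\rho_{\min},\rho_{\max}]\times[0,\infty);[\mu_{\min},\mu_{\max}]\big),\qquad \zeta\in C\big([\rho_{\min},\rho_{\max}];[\zeta_{\min},\zeta_{\max}]\big),
\end{gathered}
\end{equation}
where all constants are positive. After decreasing $C_1$ we may take $C_1\le1$, so that $a(g,g)\ge C_1\|\nabla_{x,\qq}g\|^2_{L^2_M}$. With $\hp_0\coloneqq\psi_0/(M\zeta(\rho_0))$, we assume that the data satisfy
\begin{equation}\label{A2}
\begin{gathered}
\rho_{\min}\le\rho_0\le\rho_{\max},\qquad \vv_0\in H,\qquad \ff\in L^2(Q;\R^d),\\
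\psi_0\ge0,\qquad \cF(\hp_0)\in L^1_M(\cO),\qquad \int_D\psi_0\dd\qq\le\varrho_{\max}\ \text{ a.e. in }\Omega .
\end{gathered}
\end{equation}
These assumptions follow from those of \cite{HS}, where in addition $M\in C_0(\overline D)\cap C^{0,1}_{loc}(D)\cap W^{1,1}_0(D)$, the functions $\mu$ and $\zeta$ are $C^1$, and $\psi_0$ has unit mass.

Since $M$ is bounded, and bounded away from zero on compact subsets of $D$, the space $X$ is a Hilbert space which contains the constants and in which the usual chain rule holds. The quadratic form $a(g,g)$ is continuous and nonnegative, hence weakly lower semicontinuous on $X$.

Put $\Lambda\coloneqq\varrho_{\max}/\zeta_{\min}$. We call a triple $(\rho,\vv,\hp)$ \emph{admissible} if, almost everywhere,
\[
\rho_{\min}\le\rho\le\rho_{\max},\qquad \hp\ge0,\qquad \int_DM\hp\dd\qq\le\Lambda .
\]
The initial data are admissible. Consider an admissible triple with $\vv\in V$ and $\hp^{1/2}\in X$. Then $\nabla_{x,\qq}\hp=2\hp^{1/2}\nabla_{x,\qq}\hp^{1/2}$, and the Cauchy--Schwarz inequality gives
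\[
\Big(\int_DM|\nabla_{x,\qq}\hp|\dd\qq\Big)^2\le4\Lambda\int_DM|\nabla_{x,\qq}\hp^{1/2}|^2\dd\qq\qquad\text{a.e. in }\Omega.
\]
As $D$ is bounded, this and Korn's inequality yield
\begin{equation}\label{Dbound}
\|\vv\|_{W^{1,2}}^2+\|\nabla_{x,\qq}\hp^{1/2}\|_{L^2_M}^2+\|\nabla_{x,\qq}\hp\|_{L^1_M}^2+\|\tau\|_2^2\le C\,\cD,
\end{equation}
with $C$ depending only on the data.

We use two standard facts from integration theory. First, if $g_n\ge0$ and $\cF(g_n)$ is bounded in $L^1_M(\cO)$, then $Mg_n$ is uniformly integrable, because $\cF$ is superlinear. A uniformly integrable sequence is weakly relatively compact in $L^1(\cO)$ (Dunford--Pettis), and it converges strongly if it converges a.e.\ (Vitali). Second, multiplication by a uniformly bounded sequence that converges in measure preserves strong convergence in $L^1$, and both strong and weak convergence in $L^2$.

Finally, we need the following special case of a result of DiPerna and Lions \cite{DL}.

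\begin{lem}\label{lemDL}
Let $\vv\in L^2(0,T;V)$, and let $\rho$ be a bounded measurable function on $\Omega\times[0,T]$ with
\begin{equation}\label{transport}
(\rho(t),\eta)=(\rho_0,\eta)+\int_0^t(\rho\vv,\nabla_x\eta)\dd\sigma\qquad\text{for all }t\in[0,T],\ \eta\in C^\infty(\overline\Omega).
\end{equation}
Then $\|\rho(t)\|_2=\|\rho_0\|_2$ for all $t\in[0,T]$, and $\rho\in C([0,T];L^p(\Omega))$ for all $p\in[1,\infty)$.
\end{lem}

\begin{proof}
Extend $\rho$, $\rho_0$ and $\vv$ by zero to $\R^d$. The extension of $\vv$ is divergence-free and lies in $L^2(0,T;W^{1,2}(\R^d))$. Let $\theta_\varepsilon$ be a standard mollifier and put $\rho_\varepsilon\coloneqq\rho*_x\theta_\varepsilon$. Choosing $\eta=\theta_\varepsilon(x-\cdot)$ in \eqref{transport} gives $\rho_\varepsilon(0)=\rho_0*\theta_\varepsilon$ and
\[
\partial_t\rho_\varepsilon+\vv\cdot\nabla_x\rho_\varepsilon=r_\varepsilon\coloneqq\int_{\R^d}[\rho(x-z)-\rho(x)]\,[\vv(x)-\vv(x-z)]\cdot\nabla\theta_\varepsilon(z)\dd z .
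\]
The inserted term $\rho(x)$ contributes nothing, since $\int\nabla\theta_\varepsilon=0$ and $\nabla_x\cdot\vv=0$. Now
\[
\|r_\varepsilon(t)\|_{L^1(\R^d)}\le C\|\nabla_x\vv(t)\|_2\sup_{|z|\le\varepsilon}\|\rho(\cdot-z,t)-\rho(\cdot,t)\|_{L^2(\R^d)},
\]
which tends to zero in $L^1(0,T)$ by dominated convergence. Multiply the equation by the uniformly bounded function $2\rho_\varepsilon$ and integrate over $\R^d\times(0,t)$. The convective term vanishes, and letting $\varepsilon\to0$ gives $\|\rho(t)\|_2=\|\rho_0\|_2$. By \eqref{transport}, $\rho$ is weakly continuous in $L^2(\Omega)$. Having constant norm, it is strongly continuous there, and by boundedness also in $L^p(\Omega)$.
\end{proof}

\section{The main result}

\begin{thm}[He and S\"uli \cite{HS}]\label{main}
Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded Lipschitz domain, let $K\in\mathbb{N}$, and let $D^1,\dots,D^K\subset\R^d$ be bounded open balls centred at the origin. Assume \eqref{A1} and \eqref{A2}. Then there exist $\rho$, $\vv$ and $\hp\ge0$ such that, with $\psi$, $\varrho$ and $\tau$ given by \eqref{defs},
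\begin{gather*}
\rho\in L^\infty(Q)\cap C([0,T];L^p(\Omega))\ \text{ for all }p\in[1,\infty),\qquad \vv\in L^\infty(0,T;H)\cap L^2(0,T;V),\\
\tau\in L^2(Q;\R^{d\times d}),\qquad \hp\in L^\infty(Q;L^1_M(D))\cap L^2(0,T;W^{1,1}_M(\cO)),
\end{gather*}
and the following assertions hold.

\smallskip\noindent
{\rm(i)} Let $r\in(2,\infty)$ if $d=2$ and $r\in[3,6]$ if $d=3$, let $r'=r/(r-1)$, and let $s>2$. For all $\eta\in L^1(0,T;W^{1,r'}(\Omega))$, $\ww\in L^s(0,T;W^{1,s}_{0,\divergence})$ and $\varphi\in L^\infty(0,T;W^{1,\infty}(\cO))$,
\begin{align}
\int_0^T\big[\langle\partial_t\rho,\eta\rangle-(\rho\vv,\nabla_x\eta)\big]\dd t&=0,\label{W1}\\
\int_0^T\big[\langle\partial_t(\rho\vv),\ww\rangle-(\rho\vv\otimes\vv,\nabla_x\ww)+(\mu(\rho,\varrho)D(\vv)+\tau,\nabla_x\ww)-(\rho\ff,\ww)\big]\dd t&=0,\label{W2}\\
\int_0^T\big[\langle\partial_t\psi,\varphi\rangle_\cO-(\psi\vv,\nabla_x\varphi)_\cO-(\psi(\nabla_x\vv)\qq,\nabla_{\qq}\varphi)_\cO+a(\hp,\varphi)\big]\dd t&=0.\label{W3}
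\end{align}
In fact, each of the three integrands vanishes for a.e.\ $t$.

\smallskip\noindent
{\rm(ii)} We have $\rho(0)=\rho_0$. For $\ww\in V$, and in particular for $\ww\in W^{1,s}_{0,\divergence}$, and for $\varphi\in W^{1,\infty}(\cO)$, the functions $t\mapsto((\rho\vv)(t),\ww)$ and $t\mapsto(\psi(t),\varphi)_\cO$ are continuous on $[0,T]$. Their values at $t=0$ are $(\rho_0\vv_0,\ww)$ and $(\psi_0,\varphi)_\cO$.

\smallskip\noindent
{\rm(iii)} For a.e.\ $t\in(0,T)$,
\begin{equation}\label{energy}
\cE(t)+\int_0^t\cD\dd\sigma\le\cE_0+\int_0^t(\rho\ff,\vv)\dd\sigma .
\end{equation}
In particular, \eqref{energy} holds with $\cD$ replaced by its lower bound
\begin{equation}\label{lower}
\int_\Omega\mu(\rho,\varrho)|D(\vv)|^2\dd x+4kC_1\int_\cO M\Big|\nabla_{x,\qq}\sqrt{\hp}\Big|^2\dd x\dd\qq .
\end{equation}
\end{thm}

\begin{rem}
In \cite{HS} the time derivative in \eqref{W2} is integrated separately. Since the integrand of \eqref{W2} vanishes a.e., that form holds for every $\ww$ for which it is defined, that is, whenever the convective term is integrable in time. As $\vv\in L^{2(d+2)/d}(Q)$, this is automatic if $d=2$, or if $d=3$ and $s\ge5/2$.
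\end{rem}

\begin{rem}
The energy inequality of \cite{HS} is the one with \eqref{lower}. The normalization $C_1\le1$ is tacit there, and it is necessary. Indeed, take $\zeta\equiv1$, $\int_DM\dd\qq=1$, $\vv_0=\ff=\bm0$, and $\hp_0=\varrho_0(x)$ smooth, positive and nonconstant on $\overline\Omega$. For any solution, $\varrho$ solves the Neumann problem for $\partial_t\varrho+\vv\cdot\nabla_x\varrho=\Delta_x\varrho$, so that
$\int_\Omega\cF(\varrho(t))\dd x+4\int_0^t\|\nabla_x\sqrt\varrho\|_2^2\dd\sigma=\int_\Omega\cF(\varrho_0)\dd x$.
By the Jensen and Cauchy--Schwarz inequalities, the energy inequality with \eqref{lower} gives the same relation with $4C_1$ in place of $4$ and $\le$ in place of $=$. Hence $C_1\le1$.
\end{rem}

\section{Proof of existence}

\subsection{The approximation: a linear time-stepping scheme}

Choose $\ww_1,\ww_2,\dots\in\mathcal V$ whose linear span is dense in $V$, and hence in $H$. For $n\in\mathbb N$ let $V_n\coloneqq\spn\{\ww_1,\dots,\ww_n\}$. Choose first $L=L_n\ge1$, and then a time step $h=h_n=T/N$ with $N\in\mathbb N$, such that
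\begin{equation}\label{CFL}
\|\ww\|_{W^{1,\infty}}\le L\|\ww\|_2\quad\text{for all }\ww\in V_n,\qquad\qquad hL^3\le\frac1n .
\end{equation}
Superscripts denote time levels, and constants $C$ are independent of $n$ and of the time level. Let $\ff^i$ be the mean value of $\ff$ over $((i-1)h,ih)$. Put $\rho^0\coloneqq\rho_0$ and $\hp^0\coloneqq\min\{\hp_0,n\}\in L^2_M(\cO)$, and let $\vv^0$ be the $L^2$-orthogonal projection of $\vv_0$ onto $V_n$. This triple is admissible. Since $0<\cF(\hp^0)\le\cF(\hp_0)$, we have, as $n\to\infty$,
\begin{equation}\label{init}
\vv^0\to\vv_0\ \text{ in }H,\qquad \psi^0\to\psi_0\ \text{ in }L^1(\cO),\qquad \cE^0\to\cE_0 .
\end{equation}

Suppose that level $i-1$ is known, and write $\uu\coloneqq\vv^{i-1}\in V_n$. As $\uu$ is smooth, compactly supported and divergence-free, its flow $\Phi_\sigma$ consists of volume-preserving diffeomorphisms of $\Omega$. Let
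\[
Sg\coloneqq g\circ\Phi_{-h},
\]
with the composition taken in the variable $x$ only. The operator $S$ preserves integrals over $\Omega$ and pointwise bounds. It commutes with products, with nonlinear functions and with integration over $D$. We define, in this order, $\rho^i$, $\hp^i\in X$ and $\vv^i\in V_n$ by
\begin{align}
\rho^i&=S\rho^{i-1},\label{S1}\\
\big(M\zeta(\rho^i)(\hp^i-S\hp^{i-1}),\varphi\big)_\cO+h\,a(\hp^i,\varphi)&=h\big(M\zeta(\rho^i)\hp^i(\nabla_x\uu)\qq,\nabla_{\qq}\varphi\big)_\cO,\label{S2}\\
\big(\rho^i(\vv^i-S\uu),\ww\big)+h\big(\mu(\rho^i,\varrho^i)D(\vv^i),\nabla_x\ww\big)&=h(\rho^i\ff^i,\ww)-h(\tau^i,\nabla_x\ww),\label{S3}
\end{align}
for all $\varphi\in X$ and $\ww\in V_n$. Both \eqref{S2} and \eqref{S3} are linear in their unknown.

\subsection{Existence of solutions to the discrete system}

\begin{clm}\label{step}
For every $E_*>0$ there are $n_0$ and $C_*$, depending only on $E_*$ and the data, with the following property. Let $n\ge n_0$, and let $(\rho^{i-1},\vv^{i-1},\hp^{i-1})$ be admissible, with $\vv^{i-1}\in V_n$, $\hp^{i-1}\in L^2_M(\cO)$ and $\cE^{i-1}\le E_*$. Then \eqref{S1}--\eqref{S3} has a unique solution. This solution is admissible, $(\hp^i)^{1/2}\in X$, and
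\begin{equation}\label{onestep}
\cE^i+h\cD^i\le\cE^{i-1}+h(\rho^i\ff^i,\vv^i)+\frac{C_*h}{n}\,(1+\cD^i).
\end{equation}
\end{clm}

\begin{proof}
Clearly $\rho_{\min}\le\rho^i\le\rho_{\max}$; we write $\zeta^i\coloneqq\zeta(\rho^i)$. From $\cE^{i-1}\le E_*$ we get $\|\uu\|_2\le C$, and thus $\|\uu\|_{W^{1,\infty}}\le CL$.

\emph{Solvability of \eqref{S2}.} The problem reads $b(\hp^i,\varphi)=(M\zeta^iS\hp^{i-1},\varphi)_\cO$, where
\[
b(g,\varphi)\coloneqq(M\zeta^ig,\varphi)_\cO+h\,a(g,\varphi)-h\big(M\zeta^ig(\nabla_x\uu)\qq,\nabla_{\qq}\varphi\big)_\cO
\]
is a bounded bilinear form on $X$. For $\varphi=g$ the last term is at most $ChL\|g\|_{L^2_M}\,a(g,g)^{1/2}$ in modulus. By Young's inequality,
\[
b(g,g)\ge(\zeta_{\min}-ChL^2)\|g\|_{L^2_M}^2+\tfrac h2\,a(g,g).
\]
Since $hL^2\le1/n$, the form $b$ is coercive for large $n$. The Lax--Milgram lemma gives a unique solution, which we denote by $g=\hp^i$ in the rest of this proof.

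\emph{Nonnegativity.} For $g_-\coloneqq\min\{g,0\}\in X$ we have
\[
b(g_-,g_-)=b(g,g_-)=(M\zeta^iS\hp^{i-1},g_-)_\cO\le0 .
\]
Hence $g_-=0$.

\emph{The upper bound.} The function $\lambda\coloneqq\int_DMg\dd\qq$ belongs to $W^{1,2}(\Omega)$, with $\nabla_x\lambda=\int_DM\nabla_xg\dd\qq$. Test \eqref{S2} with $\varphi\coloneqq\max\{\lambda-\Lambda,0\}$, which does not depend on $\qq$. Since $\int_DM\,S\hp^{i-1}\dd\qq\le\Lambda$, we obtain
\[
(\zeta^i\varphi,\varphi)+h\|\nabla_x\varphi\|_2^2\le0 .
\]
Hence $\lambda\le\Lambda$.

\emph{The entropy inequality.} For $\delta\in(0,1)$, test \eqref{S2} with $\cF'(g+\delta)=\log(g+\delta)+1\in X$. By the convexity of $\cF$,
\[
\big(M\zeta^i,\cF(g+\delta)-\cF(S\hp^{i-1}+\delta)\big)_\cO+4h\,a\big(\sqrt{g+\delta},\sqrt{g+\delta}\big)\le h\Big(M\zeta^i\frac{g}{g+\delta}(\nabla_x\uu)\qq,\nabla_{\qq}g\Big)_\cO .
\]
Let $\delta\to0$. The first term converges by dominated convergence, because $g$ and $S\hp^{i-1}$ lie in $L^2_M(\cO)$. The right-hand side tends to $hk^{-1}(\tau^i,\nabla_x\uu)$ by dominated convergence and \eqref{cancel}, because $\nabla_{\qq}g=0$ a.e.\ on $\{g=0\}$. Thus $\sqrt{g+\delta}$ is bounded in $X$, and so converges weakly in $X$ to $\sqrt g$. We use the lower semicontinuity of $a$, and the identity $\zeta^i\cF(S\hp^{i-1})=S\big(\zeta(\rho^{i-1})\cF(\hp^{i-1})\big)$, to conclude that
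\begin{equation}\label{entropy}
k\big(M\zeta^i,\cF(g)\big)_\cO+4kh\,a(\sqrt g,\sqrt g)\le k\big(M\zeta(\rho^{i-1}),\cF(\hp^{i-1})\big)_\cO+h(\tau^i,\nabla_x\uu).
\end{equation}

\emph{The energy inequality.} Now $\varrho^i\ge0$ and $\tau^i\in L^2(\Omega)$ are known, and \eqref{S3} is a finite-dimensional linear system with a positive definite matrix. Test it with its unique solution $\vv^i$, and note that
\[
2\big(\rho^i(\vv^i-S\uu),\vv^i\big)=\int_\Omega\big(\rho^i|\vv^i|^2-\rho^{i-1}|\uu|^2+\rho^i|\vv^i-S\uu|^2\big)\dd x,
\]
since $\rho^i|S\uu|^2=S(\rho^{i-1}|\uu|^2)$. Adding \eqref{entropy}, we find that
\begin{equation}\label{defect}
\cE^i+h\cD^i+\frac{\rho_{\min}}2\|\vv^i-S\uu\|_2^2\le\cE^{i-1}+h(\rho^i\ff^i,\vv^i)+h\big(\tau^i,\nabla_x(\uu-\vv^i)\big).
\end{equation}
The last term is the defect caused by lagging the velocity. We have $\uu-\vv^i\in V_n$ and
\[
\|S\uu-\uu\|_\infty\le h\|(\uu\cdot\nabla_x)\uu\|_\infty\le ChL^2 .
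\]
Therefore, by \eqref{CFL} and Young's inequality,
\begin{align*}
h\big|\big(\tau^i,\nabla_x(\uu-\vv^i)\big)\big|&\le ChL\|\tau^i\|_2\big(\|\vv^i-S\uu\|_2+hL^2\big)\\
&\le\frac{\rho_{\min}}2\|\vv^i-S\uu\|_2^2+Ch^2L^3\big(1+\|\tau^i\|_2^2\big).
\end{align*}
Since $hL^3\le1/n$, and $\|\tau^i\|_2^2\le C\cD^i$ by \eqref{Dbound}, inserting this in \eqref{defect} gives \eqref{onestep}.
\end{proof}

\subsection{Uniform bounds and consistency}

By \eqref{Dbound} and Young's inequality, $(\rho^i\ff^i,\vv^i)\le\frac14\cD^i+c\|\ff^i\|_2^2$, where $c$ depends only on the data. We apply Claim \ref{step} with
\[
E_*\coloneqq\sup_n\cE^0+c\|\ff\|_{L^2(Q)}^2+T,
\]
and from now on take $n\ge\max\{n_0,4C_*\}$. Then \eqref{onestep} implies
\[
\cE^i+\tfrac h2\cD^i\le\cE^{i-1}+ch\|\ff^i\|_2^2+h .
\]
As $\sum_ih\|\ff^i\|_2^2\le\|\ff\|_{L^2(Q)}^2$, induction on $i$ shows that all $N$ steps can be carried out, and that $\cE^i+\frac h2\sum_{l=1}^i\cD^l\le E_*$ for each $i$.

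Let $(\rho_n,\vv_n,\hp_n)(t)\coloneqq(\rho^i,\vv^i,\hp^i)$ for $t\in((i-1)h,ih]$ and $i=0,\dots,N$, and let $\uu_n(t)\coloneqq\vv_n(t-h)$. These triples are admissible, and
\begin{equation}\label{bounds}
\sup_{t\in[0,T]}\cE_n(t)\le E_*,\qquad \int_0^T\cD_n\dd t\le2E_*,\qquad 0\le\varrho_n\le\zeta_{\max}\Lambda .
\end{equation}
By \eqref{Dbound}, $\vv_n$ is bounded in $L^2(0,T;V)$. So is $\uu_n$, because $h\|\vv^0\|_{W^{1,2}}^2\le ChL^2\le C$. Summing \eqref{onestep} over $i\le\lceil t/h\rceil$ and using \eqref{init} and \eqref{bounds}, we also obtain, for each $t\in[0,T]$,
\begin{equation}\label{energyn}
\cE_n(t)+\int_0^t\cD_n\dd\sigma\le\cE_0+\int_0^t(\rho_n\ff,\vv_n)\dd\sigma+o(1)\qquad\text{as }n\to\infty .
\end{equation}

\begin{clm}\label{consistency}
Let $\eta\in C^\infty(\overline\Omega)$, $\ww\in\bigcup_mV_m$ and $\varphi\in C^\infty(\overline\cO)$, and put $\mu_n\coloneqq\mu(\rho_n,\varrho_n)$. For every $t\in[0,T]$, as $n\to\infty$,
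\begin{align}
(\rho_n(t)-\rho_0,\eta)&=\int_0^t(\rho_n\vv_n,\nabla_x\eta)\dd\sigma+o(1),\label{C1}\\
((\rho_n\vv_n)(t)-\rho_0\vv_0,\ww)&=\int_0^t\big[(\rho_n\vv_n\otimes\vv_n-\mu_nD(\vv_n)-\tau_n,\nabla_x\ww)+(\rho_n\ff,\ww)\big]\dd\sigma+o(1),\label{C2}\\
(\psi_n(t)-\psi_0,\varphi)_\cO&=\int_0^t\big[\big(\psi_n,\vv_n\cdot\nabla_x\varphi+(\nabla_x\uu_n)\qq:\nabla_{\qq}\varphi\big)_\cO-a(\hp_n,\varphi)\big]\dd\sigma+o(1).\label{C3}
\end{align}
The three integrands are bounded in $L^2(0,T)$, uniformly in $n$.
\end{clm}

\begin{proof}
In this proof, constants may depend on the test functions. By \eqref{Dbound} and \eqref{bounds}, each integrand is at most $C(1+\cD_n^{1/2}+\|\nabla_x\uu_n\|_2+\|\ff\|_2)$ in modulus, which proves the last assertion.

Consider step $i$, with $\uu=\vv^{i-1}$. For smooth $\phi$ we have $\partial_\sigma^2(\phi\circ\Phi_\sigma)=((\uu\cdot\nabla_x)^2\phi)\circ\Phi_\sigma=O(L^2)$. A change of variables and Taylor's formula give
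\[
\int(Sg)\,\phi=\int g\,(\phi\circ\Phi_h)=\int g\phi+h\int g\,\uu\cdot\nabla_x\phi+O\big(h^2L^2\|g\|_{L^1}\big),
\]
where the integrals are over $\Omega$ or over $\cO$. We apply this in \eqref{S1}--\eqref{S3} to the terms
\[
S\rho^{i-1},\qquad M\zeta(\rho^i)S\hp^{i-1}=S\psi^{i-1},\qquad \rho^iS\uu=S(\rho^{i-1}\vv^{i-1}),
\]
and sum over $1\le i\le\lceil t/h\rceil$. The remainders add up to $O(hL^2)$. The convective terms appear at level $i-1$; they are uniformly bounded by \eqref{bounds}, so moving them to level $i$ changes the sums by $O(h)$. Replacing the upper limit of integration $h\lceil t/h\rceil$ by $t$ costs $O(h^{1/2})$, by the $L^2(0,T)$ bound. Finally, the initial values converge by \eqref{init}.
\end{proof}

\subsection{Compactness}

\begin{clm}\label{weak}
There are a subsequence, not relabelled, and functions $\rho$, $\vv$, $\psi$ such that $\vv_n\rightharpoonup\vv$ and $\uu_n\rightharpoonup\vv$ in $L^2(0,T;V)$ and, for every $t\in[0,T]$,
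\[
\rho_n(t)\to\rho(t)\ \text{ in }L^2(\Omega),\qquad \vv_n(t)\rightharpoonup\vv(t)\ \text{ in }H,\qquad \psi_n(t)\rightharpoonup\psi(t)\ \text{ in }L^1(\cO).
\]
Moreover, \eqref{transport} holds, and $\rho\in C([0,T];L^p(\Omega))$ for all $p\in[1,\infty)$.
\end{clm}

\begin{proof}
By a diagonal argument, choose a subsequence along which $\vv_n\rightharpoonup\vv$ in $L^2(0,T;V)$, and along which the integrands in \eqref{C1}--\eqref{C3} converge weakly in $L^2(0,T)$ whenever $\eta$ and $\varphi$ are monomials and $\ww$ is one of the $\ww_m$. The bounded sequence $\uu_n$ has the same weak limit $\vv$, because $h\to0$. For the chosen test functions, the left-hand sides of \eqref{C1}--\eqref{C3} converge for every $t$.

For each $t$, the sequence $\rho_n(t)$ is bounded in $L^2(\Omega)$, and $\psi_n(t)$ is uniformly integrable by \eqref{bounds}. An integrable function on a bounded set is determined by its moments, so each sequence has exactly one weak accumulation point. Thus $\rho_n(t)\rightharpoonup\rho(t)$ in $L^2(\Omega)$ and $\psi_n(t)\rightharpoonup\psi(t)$ in $L^1(\cO)$, where $\rho_{\min}\le\rho\le\rho_{\max}$ and $\psi\ge0$. These limits are measurable in $t$, being pointwise weak limits of step functions with values in separable spaces.

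The embedding $L^2(\Omega)\subset W^{-1,2}(\Omega)$ is compact, so dominated convergence gives $\rho_n\to\rho$ in $L^2(0,T;W^{-1,2}(\Omega))$. Also $\vv_n\cdot\nabla_x\eta\rightharpoonup\vv\cdot\nabla_x\eta$ in $L^2(0,T;W^{1,2}_0(\Omega))$ for every $\eta\in C^\infty(\overline\Omega)$. Hence \eqref{C1} becomes \eqref{transport} in the limit. Lemma \ref{lemDL} gives the continuity of $\rho$, and together with \eqref{S1} it gives
\[
\|\rho(t)\|_2=\|\rho_0\|_2=\|\rho_n(t)\|_2 .
\]
Therefore $\rho_n(t)\to\rho(t)$ strongly in $L^2(\Omega)$ for every $t$.

Finally, $\vv_n(t)$ is bounded in $H$. Let $\bm z\in H$ be the difference of two of its weak accumulation points. Since $((\rho_n\vv_n)(t),\ww_m)$ converges and $\rho_n(t)$ converges strongly, $(\rho(t)\bm z,\ww_m)=0$ for all $m$. By density $(\rho(t)\bm z,\bm z)=0$, and so $\bm z=\bm0$. Thus $\vv_n(t)$ converges weakly for every $t$. By dominated convergence the limit is a representative of $\vv$, and we use this representative from now on.
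\end{proof}

We define $\hp\coloneqq\psi/(M\zeta(\rho))$.

\begin{clm}\label{strong}
The functions $e_n(t)\coloneqq\|\vv_n(t)-\vv(t)\|_2+\|\hp_n(t)-\hp(t)\|_{L^1_M(\cO)}$ tend to zero in $L^2(0,T)$.
\end{clm}

\begin{proof}
The $e_n$ are uniformly bounded, by \eqref{bounds}. We first show that
\begin{equation}\label{ratio}
\frac{e_n(t)^2}{1+\cD_n(t)}\to0\qquad\text{for every }t\in(0,T].
\end{equation}
Suppose that, for some $t$, the quotient is bounded away from zero along a subsequence. Along this subsequence $e_n(t)$ is bounded away from zero and $\cD_n(t)$ is bounded. By \eqref{Dbound}, $\vv_n(t)$ is then bounded in $V$, so $\vv_n(t)\to\vv(t)$ in $L^2(\Omega)$ by Rellich's theorem and Claim \ref{weak}. Likewise, $\hp_n(t)^{1/2}$ is bounded in $X$, and therefore in $W^{1,2}(B)$ for every ball $B$ with $\overline B\subset\cO$. By Rellich's theorem, a further subsequence of $\hp_n(t)$ converges a.e.\ in $\cO$ to some $g$, and by Vitali's theorem it converges in $L^1_M(\cO)$. Since $\rho_n(t)$ converges strongly, $\psi_n(t)\to M\zeta(\rho(t))g$ in $L^1(\cO)$, and Claim \ref{weak} shows that $g=\hp(t)$. Thus $e_n(t)\to0$ along this further subsequence. This contradiction proves \eqref{ratio}.

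By the Cauchy--Schwarz inequality, \eqref{bounds} and dominated convergence,
\[
\Big(\int_0^Te_n\dd t\Big)^2\le(T+2E_*)\int_0^T\frac{e_n^2}{1+\cD_n}\dd t\to0 .
\]
As $e_n$ is uniformly bounded, the claim follows.
\end{proof}

\subsection{Passage to the limit with $n$}

\emph{Convergence and regularity.} By Claims \ref{weak} and \ref{strong}, $\rho_n\to\rho$ and $\vv_n\to\vv$ in $L^2(Q)$, while $M\hp_n\to M\hp$ and $\psi_n\to\psi$ in $L^1(\cO\times(0,T))$. In particular, the limit triple is admissible for a.e.\ $t$. The function $\int_D|\psi_n-\psi|\dd\qq$ is thus bounded by $2\zeta_{\max}\Lambda$ and tends to zero in $L^1(Q)$, so that
\begin{equation}\label{conv1}
\psi_n\to\psi\qquad\text{in }L^2(Q;L^1(D)).
\end{equation}
It follows that $\varrho_n\to\varrho$ in $L^2(Q)$. Hence the bounded sequences $\mu_n$ and $\zeta(\rho_n)$ converge in measure to $\mu(\rho,\varrho)$ and $\zeta(\rho)$. The inequality $|\sqrt y-\sqrt z|^2\le|y-z|$, together with \eqref{Dbound} and \eqref{bounds}, gives
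\begin{equation}\label{conv2}
\hp_n^{1/2}\to\hp^{1/2}\qquad\text{strongly in }L^2(0,T;L^2_M(\cO))\text{ and weakly in }L^2(0,T;X).
\end{equation}
Thus $\cD\in L^1(0,T)$, and \eqref{Dbound} shows that $\tau\in L^2(Q)$ and $\hp\in L^2(0,T;W^{1,1}_M(\cO))$. The remaining regularity assertions of Theorem \ref{main} follow from admissibility, \eqref{bounds} and Claim \ref{weak}.

\emph{The equations.} The limit of \eqref{C1} is \eqref{transport}. The left-hand sides of \eqref{C2} and \eqref{C3} converge for every $t$, by Claim \ref{weak}. On the right-hand sides, the convective, viscous and force terms of \eqref{C2} converge because $\vv_n$ converges strongly in $L^2(Q)$ and weakly in $L^2(0,T;V)$, while $\rho_n$ and $\mu_n$ converge boundedly in measure. In the terms $(\tau_n,\nabla_x\ww)$ and $a(\hp_n,\varphi)$ we write $\nabla_{x,\qq}\hp_n=2\hp_n^{1/2}\nabla_{x,\qq}\hp_n^{1/2}$; by \eqref{conv2} this is the product of a strongly and a weakly convergent sequence in $L^2_M$. In the remaining term of \eqref{C3}, the sequences $\vv_n$ and $\nabla_x\uu_n$, which converge weakly in $L^2(Q)$, are paired with
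\[
\int_D\psi_n\nabla_x\varphi\dd\qq\qquad\text{and}\qquad\sum_{j=1}^K\int_D\psi_n\,\nabla_{\qq^j}\varphi\otimes\qq^j\dd\qq,
\]
which converge strongly in $L^2(Q)$ by \eqref{conv1}. Hence, for every $t\in[0,T]$,
\begin{align}
((\rho\vv)(t)-\rho_0\vv_0,\ww)&=\int_0^t\big[(\rho\vv\otimes\vv-\mu(\rho,\varrho)D(\vv)-\tau,\nabla_x\ww)+(\rho\ff,\ww)\big]\dd\sigma,\label{L2}\\
(\psi(t)-\psi_0,\varphi)_\cO&=\int_0^t\big[(\psi\vv,\nabla_x\varphi)_\cO+(\psi(\nabla_x\vv)\qq,\nabla_{\qq}\varphi)_\cO-a(\hp,\varphi)\big]\dd\sigma .\label{L3}
\end{align}

\emph{Test functions and initial data.} By Sobolev embedding, $\rho\vv\in L^2(0,T;L^r(\Omega))$ and $\rho\vv\otimes\vv\in L^1(0,T;L^2(\Omega))$. Therefore \eqref{transport} and \eqref{L2} extend by density to all $\eta\in W^{1,r'}(\Omega)$ and all $\ww\in V$. Since $\varrho$ is bounded, the fluxes $\psi\vv$ and $\psi(\nabla_x\vv)\qq$ belong to $L^2(0,T;L^1(\cO))$, as does $M\nabla_{x,\qq}\hp$. Every $\varphi\in W^{1,\infty}(\cO)$ is Lipschitz continuous, because $\Omega$ is a Lipschitz domain and $D$ is convex. Mollifying a Lipschitz extension of $\varphi$ gives smooth functions which converge to $\varphi$ boundedly and a.e., together with their gradients. So \eqref{L3} extends to all $\varphi\in W^{1,\infty}(\cO)$ by dominated convergence.

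Assertion (ii) can now be read off from \eqref{transport}, \eqref{L2} and \eqref{L3}. These identities also express $\rho$, $\rho\vv$ and $\psi$ as indefinite Bochner integrals with values in $(W^{1,r'}(\Omega))'$, $V'$ and $(W^{1,\infty}(\cO))'$, respectively. The time derivatives equal the integrands, as elements of these spaces, for a.e.\ $t$. Since $W^{1,s}_{0,\divergence}\subset V$, the integrands in \eqref{W1}--\eqref{W3} vanish for a.e.\ $t$. This proves (i).

\emph{The energy inequality.} Pass to a subsequence such that $e_n(t)\to0$ for a.e.\ $t$. For such $t$ the nonnegative integrands in $\cE_n(t)$ converge in measure, and Fatou's lemma gives $\cE(t)\le\liminf_n\cE_n(t)$. We also have $\mu_n^{1/2}D(\vv_n)\rightharpoonup\mu(\rho,\varrho)^{1/2}D(\vv)$ in $L^2(Q)$. With \eqref{conv2} and weak lower semicontinuity, this gives
\[
\int_0^t\cD\dd\sigma\le\liminf_{n\to\infty}\int_0^t\cD_n\dd\sigma .
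\]
The right-hand side of \eqref{energyn} converges to that of \eqref{energy}. This proves (iii) and completes the proof of Theorem \ref{main}. \qed

\end{document}
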